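\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\hocolim}{\operatorname*{hocolim}}

\begin{document}
\title{Reflection groups and Steenrod's problem for Stanley-Reisner rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which graded Stanley-Reisner rings are cohomology rings of spaces, for all simplicial complexes and all even degrees, once the primes dividing the degrees are inverted. The criterion asks for a compatible system of $p$-adic reflection groups at each remaining prime, and it is a necessary condition at every prime. We then show that in degrees $4$, $6$ and $12$ the realization problem encodes arbitrary systems of polynomial equations.
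\end{abstract}

\maketitle

\section{Introduction}

Steenrod \cite{S} asked which graded rings arise as the cohomology of a space. We call a graded $R$-algebra \emph{realizable over $R$} if it is isomorphic to $H^*(X;R)$ for some space $X$. This paper treats graded Stanley-Reisner rings, with no restriction on the simplicial complex or on the even degrees of the generators. Notation is collected in Section \ref{sec:prelim}.

For polynomial rings the problem was solved in two stages. At a prime $p$ not dividing the degrees, the realizable rings are the invariant rings of $p$-adic reflection groups. This is work of Clark and Ewing \cite{CE}, Adams and Wilkerson \cite{AW}, and Dwyer, Miller and Wilkerson \cite{DMW}. The other primes were settled by Notbohm \cite{N} and by Andersen and Grodal \cite{AG}. The answer in \cite{AG} has two simple features. The set of primes at which a polynomial ring is realizable is defined by congruences, and a polynomial ring that is realizable at the prime $2$ is realizable over $\Z$.

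Now let $K$ be a simplicial complex with vertex set $V$, let $\phi\colon V\to 2\Z_{>0}$ assign degrees, and write $R[K]=SR(K,\phi)\otimes R$. The ring $\Z[K]$ is realizable if all degrees are $2$ or $4$ \cite{DJ,BBCG}. Takeda \cite{Ta} realized it whenever $V$ has a suitable partition, and gave a classification when any two generators of equal degree $2^i\geq4$ have product zero. Stanley and Takeda \cite{ST} associated rings in degrees $4$ and $6$ to graphs. They found that a colouring is sufficient for realizability and that a span colouring is necessary, and asked whether there is a combinatorial criterion. Hu and Stanley \cite{HS} extended these bounds to other families and to odd primes. For one family they characterized, by colourings, the existence of a realization with extra structure.

We carry out the first stage of the classification for all Stanley-Reisner rings. We then use it to show that both features of the polynomial case fail.

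\subsection{Reflection systems}

Put $d(v)=\phi(v)/2$, and let $P=P_{\max}(K)$ be the poset of intersections of maximal simplices. A \emph{lattice} is a finitely generated free $\Z_p$-module $L$. We write $S(L)$ for its ring of polynomial functions, with linear forms in degree $2$.

\begin{definition}\label{def:system}
A \emph{$p$-adic reflection system} for $(K,\phi)$ assigns to each $\sigma\in P$ a lattice $L_\sigma$, a finite group $W_\sigma\subset GL(L_\sigma)$ and an isomorphism of graded $\Z_p$-algebras
\[
\theta_\sigma\colon\Z_p[\sigma]\longrightarrow S(L_\sigma)^{W_\sigma}.
\]
We require that for $\tau\subset\sigma$ in $P$ the projection $\Z_p[\sigma]\to\Z_p[\tau]$ is induced by some linear map $L_\tau\to L_\sigma$. Any such map is called a \emph{structure map}.
\end{definition}

By the Shephard--Todd--Chevalley theorem $W_\sigma$ is a reflection group with degrees $d(v)$, $v\in\sigma$. So it is taken from a known finite list, and has order $\prod_{v\in\sigma}d(v)$. The structure maps are analogues of the admissible maps of Adams and Mahmud \cite{AM}.

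\begin{theorem}[Theorems \ref{necessary} and \ref{sufficient}]
Let $p$ be a prime.
\begin{enumerate}
\item If $\Z_p[K]$ is realizable over $\Z_p$, then $(K,\phi)$ has a $p$-adic reflection system.
\item If $p$ divides none of the numbers $d(v)$, then the converse holds.
\end{enumerate}
\end{theorem}

\begin{theorem}[Theorem \ref{global} and Corollary \ref{decide}]
Let $R\subset\Q$ be a subring in which every $d(v)$ is invertible. Then $R[K]$ is realizable over $R$ if and only if $(K,\phi)$ has a $p$-adic reflection system for each prime $p$ that is not invertible in $R$. For such rings of the form $R=\Z[1/N]$ there is an algorithm that decides this.
\end{theorem}

For a maximal simplex we find the lattice with Lannes' functor, as in \cite{DMW}. The difficulty is at the intersections of maximal simplices. There we must show that a subvariety known only through the cohomology ring comes from a linear subspace. We do this by viewing the $p$-adic $K$-theory of a torus as a ring of measures (Lemma \ref{rigid}). For other uses of $K$-theory to control maps from tori see \cite{DL}.

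We do not prove a converse at primes dividing the degrees, so the classification over $\Z$ itself remains open. Part (1) does give obstructions over $\Z$ at every prime.

\subsection{Algebras with generators in degrees $4$, $6$ and $12$}

Away from finitely many primes, having a reflection system amounts to solving a system of polynomial equations. Our second main result is that every system of equations occurs. It is a universality theorem in the sense of Mn\"ev \cite{Mn}.

\begin{theorem}[Theorem \ref{universal}]
There is a constant $p_0$ with the following property. From any finite system $\mathcal E$ of polynomial equations over $\Z$ one can construct, in polynomial time, a pair $(K,\phi)$ with degrees in $\{4,6,12\}$ such that for every prime $p\geq p_0$ the ring $\Z_p[K]$ is realizable over $\Z_p$ if and only if $p\equiv1\pmod 3$ or $\mathcal E$ has a solution in $\Z_p$.
\end{theorem}

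The alternative $p\equiv1\pmod3$ cannot be avoided, since at these primes every Stanley-Reisner ring with these degrees is realizable. The theorem determines, up to finite sets, which sets of primes occur in these degrees, and they need not be defined by congruences (Corollary \ref{primes}). It also shows that for a suitable fixed $N$ realizability over $\Z[1/N]$ is $\Pi_2^{\mathrm P}$-hard (Corollary \ref{hard}). So unless $\mathrm{NP}=\mathrm{coNP}$ it is not equivalent to the existence of a colouring, a partition, or any other short certificate that can be checked efficiently.

Finally the prime $2$ does not control the integral problem, even in the degrees studied in \cite{ST}.

\begin{theorem}[Theorem \ref{oneprime}]
For each odd prime $\ell\equiv2\pmod3$ there is a Stanley-Reisner ring with generators in degrees $4$ and $6$ that is realizable over $\Z[1/\ell]$ but not over $\Z_\ell$, and hence not over $\Z$.
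\end{theorem}

\subsection{Outline of sections}

Section \ref{sec:prelim} contains notation and elementary lemmas. In Section \ref{sec:nec} we extract a reflection system from a space, and in Section \ref{sec:suf} we construct spaces from reflection systems. Section \ref{sec:rows} describes reflection systems in degrees $4$, $6$ and $12$ by matrices. We use this in Section \ref{sec:equations} to encode equations, and in Section \ref{sec:one} to find rings that fail at a single prime. Section \ref{sec:problems} lists some questions.

\section{Preliminaries}\label{sec:prelim}

All simplicial complexes are finite. The ring $R[K]$ is the polynomial ring on $V$, with $|v|=\phi(v)$, modulo the monomials whose support is not a simplex. For a simplex $\sigma$ the projection from $R[K]$ to the polynomial ring $R[\sigma]$ has kernel $I_\sigma=(V\setminus\sigma)$. We reserve the word \emph{face} for elements of $P$.

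An \emph{$R$-model} is a functor $D$ from $P$ to spaces together with a natural isomorphism of algebras $H^*(D_\sigma;R)\cong R[\sigma]$. The next lemma is the mechanism behind the construction in \cite{Ta}.

\begin{lemma}\label{limit}
Let $P'\subset P$ be nonempty and closed under passing to smaller faces, and let $K'$ be the complex it generates. Then $\lim_{\sigma\in P'}R[\sigma]=R[K']$ and the higher limits vanish. If $D$ is an $R$-model, then $\hocolim_{P'}D$ realizes $R[K']$.
\end{lemma}

\begin{proof}
The functor $\sigma\mapsto R[\sigma]$ is a direct sum over the nonzero monomials of $R[K']$. The summand of a monomial is $R$ on the faces containing its support and $0$ elsewhere. Its higher limits are the cohomology groups of the poset of these faces, which has a least element. The last statement follows from the Bousfield--Kan spectral sequence.
\end{proof}

\begin{lemma}\label{coefficients}
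Let $R\subset\Q$ and let $p$ be a prime not invertible in $R$. A space realizing $R[K]$ over $R$ also realizes $\Z_p[K]$ over $\Z_p$.
\end{lemma}

\begin{proof}
Since $R[K]$ is torsion free, the Bockstein sequence gives $H^*(X;\Z/p^k)=R[K]/p^k$. These groups form surjective towers, so we can pass to the limit.
\end{proof}

\begin{lemma}\label{orbit}
In a reflection system, the structure maps $L_\tau\to L_\sigma$ form a single $W_\sigma$-orbit.
\end{lemma}

\begin{proof}
Let $g,g'$ be structure maps. Invariants separate orbits, so $L_\tau\otimes\Q$ is the union of the subspaces $\ker(g'-wg)$ for $w\in W_\sigma$. As $\Q_p$ is infinite, one of them is the whole space.
\end{proof}

\begin{example}\label{cyclic}
If every $d(v)$ divides $p-1$, there is a reflection system with $L_\sigma=\Z_p^\sigma$, $W_\sigma=\prod_{v\in\sigma}\mu_{d(v)}$ and $\theta_\sigma(v)=t_v^{d(v)}$, where the $t_v$ are the coordinates.
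\end{example}

\section{From spaces to reflection systems}\label{sec:nec}

In this section $p$ is any prime, $A=\Z_p[K]$, and $X$ is a space with $H^*(X;\Z_p)=A$. A bar denotes reduction modulo $p$, so $H^*(X;\F_p)=\bar A$. This vanishes in degree $1$, so the $p$-completion of $X$ is simply connected and has the same cohomology \cite[VII.3.2]{BK}. We therefore assume that $X$ is $p$-complete and simply connected.

\begin{definition}
A \emph{torus} is a map $j\colon K(L,2)\to X$ with $L$ a lattice. It induces $j^*\colon A\to S(L)$. The torus is \emph{finite} if $S(L)$ is a finite $A$-module, or equivalently if this holds modulo $p$. A \emph{chart} for a face $\sigma$ is a finite torus with $\ker j^*=I_\sigma$.
\end{definition}

\subsection{Charts for maximal simplices}

We use the following results. Cohomology in this list has coefficients in $\F_p$, and $E$ is an elementary abelian $p$-group.

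\begin{enumerate}
\item[(F1)] A finitely generated, connected, evenly graded unstable integral domain of dimension $n$ embeds as an unstable algebra in $H^*(BT^n)$, and the extension is finite \cite[\S1]{AW}.
\item[(F2)] Lannes' functor $T_E$ is exact. For $B$ of finite type, $T_EB$ splits into connected components $T_fB$ indexed by the maps $f\colon B\to H^*(BE)$, and $f$ factors through $B\to T_fB$. The algebra $T_EH^*(BT^n)$ is a finite product of copies of $H^*(BT^n)$, into which $H^*(BT^n)$ maps diagonally. If $T_E\bar A$ has finite type and vanishes in degree $1$, then it is the cohomology of $\Map(BE,X)$ \cite{La}.
\item[(F3)] If $B$ is a finitely generated polynomial unstable algebra, then so is each $T_fB$ \cite[Theorem 1.2]{DW98}.
\item[(F4)] If $H^*(Y)$ is polynomial on $n$ generators of even degree, then $Y^\wedge_p$ is the classifying space of a connected $p$-compact group \cite[Proposition 2.2]{AG}. Its maximal torus is a map $K(L,2)\to Y^\wedge_p$, with $L$ of rank $n$, that is finite on cohomology \cite[\S\S8--9]{DW94}.
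\end{enumerate}

\begin{proposition}\label{maxchart}
Every maximal simplex $\sigma$ has a chart.
\end{proposition}

\begin{proof}
For each maximal simplex $\sigma'$ the ideal $\bar I_{\sigma'}$ is closed under the Steenrod operations \cite[Lemma 6.1]{Ta}. So by (F1), $\bar A$ embeds in a finite product of algebras $H^*(BT^m;\F_p)$, each finite over $\bar A$. By (F2), $T_E\bar A$ is evenly graded and finite over $\bar A$ for every $E$.

Let $n=|\sigma|$ and $E=(\Z/p)^n\subset T^n$. The composite
\[
f\colon\bar A\to\F_p[\sigma]\to H^*(BT^n;\F_p)\to H^*(BE;\F_p)
\]
has kernel $\bar I_\sigma$. It does not factor through $\F_p[\sigma']$ for any other maximal simplex $\sigma'$, so the $f$-component of $T_E\F_p[\sigma']$ is zero. Since $\bar I_\sigma$ embeds in $\prod_{\sigma'\neq\sigma}\F_p[\sigma']$, exactness gives $T_f\bar A=T_f\F_p[\sigma]$. This algebra contains $\F_p[\sigma]$ and is finite over it, so by (F3) it is polynomial on $n$ generators.

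Let $Y$ be the corresponding component of $\Map(BE,X)$. Evaluation at the base point extends to $Y^\wedge_p\to X$, and composing with the map of (F4) gives a finite torus $j$ of rank $n$. Modulo $p$ the map $j^*$ factors through $\F_p[\sigma]$, on which it is injective by comparing dimensions. The prime ideal $\ker j^*$ contains $I_{\sigma'}$ for some maximal $\sigma'$, and reducing modulo $p$ shows that $\sigma'=\sigma$. The map $\Z_p[\sigma]\to S(L)$ is injective because it is injective modulo $p$.
\end{proof}

\subsection{Comparing tori}

Let $\C_p$ be the completed algebraic closure of $\Q_p$. It is algebraically closed and has infinite transcendence degree over $\Q_p$. For a torus $j$ and a point $x\in L\otimes\C_p$, let $j(x)\colon A\to\C_p$ be $j^*$ followed by evaluation at $x$.

\begin{lemma}\label{rigid}
Let $j_1,j_2$ be tori with lattices $L_1,L_2$, and suppose $j_1(x_1)=j_2(x_2)$. Let $N\subset L_1\oplus L_2$ be the smallest direct summand with $(x_1,x_2)\in N\otimes\C_p$, and let $\pi_i\colon N\to L_i$ be the projections. Then
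\[
\pi_1^*j_1^*=\pi_2^*j_2^*\colon A\longrightarrow S(N).
\]
If $j_2$ is finite, then $\pi_1$ is split injective.
\end{lemma}

\begin{proof}
Choose a basis of $N$, with coordinate functions $t=(t_1,\dots,t_n)$. By minimality the coordinates $\lambda=(\lambda_1,\dots,\lambda_n)$ of $(x_1,x_2)$ are linearly independent over $\Q_p$.

The $p$-adic $K$-theory of $K(N,2)$ is $\Z_p[[q_1-1,\dots,q_n-1]]$, with $\ch q_i=e^{t_i}$. This is the ring of $\Z_p$-valued measures on $\Z_p^n$, the monomial $q^a$ being the point mass at $a$. In these terms
\[
k!\,\ch_k(\mu)=\int_{\Z_p^n}(a\cdot t)^k\,d\mu(a).
\]
For $\xi\in K^0(X;\Z_p)$ put $\mu=\pi_1^*j_1^*\xi-\pi_2^*j_2^*\xi$. Since $j_1(x_1)=j_2(x_2)$, naturality of the Chern character gives
\[
\int_{\Z_p^n}(a\cdot\lambda)^k\,d\mu(a)=0\qquad\text{for all }k\geq0.
\]
The continuous function $a\mapsto a\cdot\lambda$ is injective. By Kaplansky's non-archimedean Stone--Weierstrass theorem \cite{Ka}, the polynomials in it are dense in the continuous functions $\Z_p^n\to\C_p$. Hence $\mu=0$.

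As $A$ is evenly graded, the Atiyah--Hirzebruch spectral sequence of $X$ collapses. So every element of $A$ of degree $2k$ is $\ch_k(\xi)$ for some $\xi$, and the first statement follows.

Suppose that $j_2$ is finite and that $z\in N/p$ has $\pi_1z=0$. By the first statement, all elements of positive degree in $j_2^*(A)$ vanish at $\pi_2z$. By finiteness they generate an ideal containing a power of each linear form, so $\pi_2z=0$. Since $N$ is a summand, $z=0$. Thus $\pi_1$ is injective modulo $p$.
\end{proof}

If $j$ is a chart for $\sigma$, then $S(L)$ is an integral extension of $A/I_\sigma$. So every homomorphism of $\Z_p$-algebras $A/I_\sigma\to\C_p$ has the form $j(x)$.

\begin{lemma}\label{allcharts}
Every face has a chart.
\end{lemma}

\begin{proof}
By Proposition \ref{maxchart} it is enough to treat $\tau=\tau_1\cap\tau_2$, where $\tau_i$ has a chart $j_i$. Choose $\xi\colon A\to\C_p$ that kills $V\setminus\tau$ and sends the vertices of $\tau$ to algebraically independent elements. Then $\ker\xi=I_\tau$. Write $\xi=j_1(x_1)=j_2(x_2)$ and apply Lemma \ref{rigid}. The torus $j=j_1\pi_1$ is finite because $\pi_1$ is split injective. Moreover
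\[
I_\tau=I_{\tau_1}+I_{\tau_2}\subset\ker j^*\subset\ker\xi=I_\tau.\qedhere
\]
\end{proof}

\begin{lemma}\label{lift}
Let $j,j'$ be tori with lattices $L,L'$, and suppose $j$ is finite. Let $x'\in L'\otimes\C_p$ have coordinates that are linearly independent over $\Q_p$. If $j(x)=j'(x')$, then there is a linear map $g\colon L'\to L$ with $gx'=x$ and $g^*j^*=j'^*$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{rigid} to $(x',x)$. The projection $N\to L'$ is split injective, and $x'$ lies in the $\C_p$-span of its image. So it is an isomorphism, and $N$ is the graph of the required map.
\end{proof}

\begin{theorem}\label{necessary}
If $\Z_p[K]$ is realizable over $\Z_p$, then $(K,\phi)$ has a $p$-adic reflection system.
\end{theorem}

\begin{proof}
Let $j$ be a chart for $\sigma$ with lattice $L$, and let $W$ be the group of $w\in GL(L)$ with $w^*j^*=j^*$. Choose $x'\in L\otimes\C_p$ with algebraically independent coordinates. The points $x$ with $j(x)=j(x')$ correspond to the embeddings in $\C_p$ of the fraction field of $S(L)$ that extend a fixed embedding of the fraction field of $\Z_p[\sigma]$. So their number is the degree of this field extension.

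By Lemma \ref{lift} each such point is $gx'$ for an endomorphism $g$ with $g^*j^*=j^*$. Finiteness of $j$ makes $g$ injective modulo $p$, so $g\in W$. An element of $W$ is determined by its value at $x'$, so $|W|$ equals the degree of the extension. Therefore $\Z_p[\sigma]$ and $S(L)^W$ have the same fraction field. The second ring is integral over the first, which is normal, so they are equal.

This defines $L_\sigma$, $W_\sigma$ and $\theta_\sigma$. For $\tau\subset\sigma$, Lemma \ref{lift} applied to the charts of $\sigma$ and $\tau$ gives a structure map.
\end{proof}

\section{Construction of spaces}\label{sec:suf}

The first construction combines those of \cite{CE} and \cite{Ta}. We cannot expect to choose structure maps that commute strictly, so we use all of them.

\begin{theorem}\label{sufficient}
Suppose that $p$ divides none of the $d(v)$ and that $(K,\phi)$ has a $p$-adic reflection system. Then there is a $\Z_p$-model, and $\Z_p[K]$ is realizable over $\Z_p$.
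\end{theorem}

\begin{proof}
Let $\mathcal C$ be the category whose objects are the faces and whose morphisms are the structure maps. Let $\mathcal C_\sigma$ be the full subcategory on the faces contained in $\sigma$. Using a functorial construction of Eilenberg--Mac\,Lane spaces, put
\[
D_\sigma=\hocolim_{\tau\in\mathcal C_\sigma}K(L_\tau,2).
\]
The inclusions of subcategories make $D$ a functor on $P$.

The contravariant functor on $\mathcal C_\sigma$ sending $\tau$ to the free $\Z_p$-module on $\mathcal C(\tau,\sigma)$ is projective. The group $W_\sigma$ acts on it and has order prime to $p$. By Lemma \ref{orbit} the averaging idempotent splits off the constant functor $\Z_p$, which is therefore projective too. Hence any contravariant functor $F$ from $\mathcal C_\sigma$ to $\Z_p$-modules has limit $F(\sigma)^{W_\sigma}$ and no higher limits.

The Bousfield--Kan spectral sequence now shows that restriction to $K(L_\sigma,2)$ identifies $H^*(D_\sigma;\Z_p)$ with $S(L_\sigma)^{W_\sigma}\cong\Z_p[\sigma]$. This identification is natural in $\sigma$ by the definition of a structure map. Apply Lemma \ref{limit}.
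\end{proof}

Next we glue the primes together, adapting \cite[Proposition 3.1]{AG} to diagrams.

\begin{proposition}\label{glue}
Let $R\subset\Q$. If there is a $\Z_p$-model for each prime $p$ not invertible in $R$, then there is an $R$-model.
\end{proposition}

\begin{proof}
Put $E_\sigma(\Lambda)=\prod_{v\in\sigma}K(\Lambda,\phi(v))$. This is a functor of $\sigma$, using base points. Fix $p$ and a $\Z_p$-model $D^p$. After $p$-completion we may assume that its spaces are $p$-complete and simply connected. Replacing $D^p_\sigma$ by $\hocolim_{\tau\subset\sigma}D^p_\tau$, we may also assume that they are subcomplexes of $X=\hocolim_PD^p$.

By Lemma \ref{limit} the class $v\in H^*(X;\Z_p)$ vanishes on the union of the $D^p_\sigma$ with $v\notin\sigma$. Represent it by a map that is constant there. These maps give a natural transformation $D^p_\sigma\to E_\sigma(\Z_p)$.

The source and target are simply connected, $p$-complete and of finite type over $\Z_p$. The map is an isomorphism on $H^*(-;\Z_p)\otimes\Q$, and on mod $p$ cohomology in degrees below $2p$. So its homotopy fibre $F_p$ is $(2p-3)$-connected, and the homotopy groups of $F_p$ are finite $p$-groups.

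Let $Y^p_\sigma\to E_\sigma(\Z)$ be the homotopy pullback of this map along $E_\sigma(\Z)\to E_\sigma(\Z_p)$. Since $\Z_p/\Z$ is uniquely $p$-divisible, $Y^p_\sigma\to D^p_\sigma$ is a mod $p$ equivalence. Let $Y_\sigma$ be the homotopy fibre product over $E_\sigma(\Z)$ of the $Y^p_\sigma$, for all $p$ not invertible in $R$.

The fibre of $Y_\sigma\to E_\sigma(\Z)$ is $\prod_pF_p$, which has finite homotopy groups. So $Y_\sigma$ is simply connected of finite type, and this map is a rational equivalence. Each $Y_\sigma\to Y^p_\sigma$ is a mod $p$ equivalence. The fundamental classes therefore define a natural map $R[\sigma]\to H^*(Y_\sigma;R)$ that becomes an isomorphism with coefficients in $\Q$ and in each of these fields $\F_p$. Hence it is an isomorphism.
\end{proof}

\begin{theorem}\label{global}
Let $R\subset\Q$ be a subring in which every $d(v)$ is invertible. Then $R[K]$ is realizable over $R$ if and only if $(K,\phi)$ has a $p$-adic reflection system for each prime $p$ not invertible in $R$.
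\end{theorem}

\begin{proof}
One direction is Lemma \ref{coefficients} and Theorem \ref{necessary}. The other is Theorem \ref{sufficient}, Proposition \ref{glue} and Lemma \ref{limit}.
\end{proof}

\begin{corollary}\label{decide}
From $(K,\phi)$ one can compute a finite system of polynomial equations over $\Z$ such that, for each prime $p$ dividing none of the $d(v)$, the ring $\Z_p[K]$ is realizable if and only if the system has a solution in $\Z_p$. There is an algorithm that, given $(K,\phi)$ and a positive integer $N$ divisible by every $d(v)$, decides realizability over $\Z[1/N]$.
\end{corollary}

\begin{proof}
Take $L_\sigma=\Z_p^{|\sigma|}$ and $m_\sigma=\prod_{v\in\sigma}d(v)$. The unknowns are the coefficients of the forms $\theta_\sigma(v)$, the entries of $m_\sigma$ invertible matrices for each $\sigma$, and the entries of the structure maps. We require that
\begin{itemize}
\item the resultant of the forms $\theta_\sigma(v)$, $v\in\sigma$, is a unit;
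\item the $m_\sigma$ matrices fix these forms and are distinct modulo $p$;
\item the structure maps induce the projections.
\end{itemize}
With auxiliary unknowns these are polynomial equations that do not depend on $p$. A reflection system satisfies them, since a group of order prime to $p$ injects into $GL(L_\sigma/p)$.

Conversely the first condition makes $S(L_\sigma)$ finite of degree $m_\sigma$ over the polynomial ring on the $\theta_\sigma(v)$. By the second condition and normality, this polynomial ring is a ring of invariants. So a solution is a reflection system.

The last statement follows from Theorem \ref{global} and Ax's theorem that one can decide whether a sentence about valued fields holds in $\Q_p$ for all $p$ \cite{Ax}.
\end{proof}

\section{Reflection systems in degrees $4$, $6$ and $12$}\label{sec:rows}

In this section $p\geq5$ is a prime with $p\equiv2\pmod3$, and all degrees lie in $\{4,6,12\}$.

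It is convenient to prescribe the faces directly. Let $Q$ be a finite family of sets of graded vertices that contains $\emptyset$ and is closed under intersection. Define $K(Q)$ to have maximal simplices $\tau\cup\{c_\tau\}$ and $\tau\cup\{c'_\tau\}$ for $\tau\in Q$, where $c_\tau,c'_\tau$ are new vertices of degree $4$. Its faces are these simplices and the members of $Q$. A reflection system on $Q$ extends to all faces by adding a summand $\Z_p$ with the sign action. Likewise a model on $Q$ extends by multiplying by $BSU(2)$. So we work only with $Q$.

All our families have the following properties.
\begin{itemize}
\item For each vertex $x$ of degree $4$, $\{x\}$ is a face. We call $x$ a \emph{point}.
\item For each vertex $y$ of degree $6$, the least face $\bar y$ containing $y$ has no other vertex of degree $6$ or $12$. We call $y$ a \emph{mark}.
\item Vertices of degree $12$ occur only in maximal members of $Q$.
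\end{itemize}

\subsection{Rows}

Let $H=\{u\in\Z_p^3\mid u_1+u_2+u_3=0\}$, with the standard inner product, and put $q(u)=\frac12\langle u,u\rangle$ and $c(u)=u_1u_2u_3$. We need three reflection groups:
\[
\begin{array}{c|c|c|c}
\text{type}&\text{lattice}&\text{group}&\text{basic invariants}\\\hline
A_1&\Z_p\cdot(1,-1,0)\cong\Z_p&\{\pm1\}&q\\
A_2&H&\Sigma_3&q,\ c\\
G_2&H&\Sigma_3\times\{\pm1\}&q,\ c^2
\end{array}
\]
The mirrors of $G_2$ are spanned by the permutations of $(1,-1,0)$ and of $(2,-1,-1)$.

\begin{lemma}
In a reflection system, each pair $(W_\sigma,L_\sigma)$ is a product of pairs of these three types.
\end{lemma}

\begin{proof}
An irreducible factor of $W_\sigma$ is absolutely irreducible, so the theory of complex reflection groups applies to it \cite{LT}. Its degrees lie in $\{2,3,6\}$. Its centre consists of scalars and has order the greatest common divisor of the degrees. As $\Q_p$ has no primitive cube root of unity, one of the degrees is $2$. So the factor is a Coxeter group, and it must be $A_1$, $A_2$ or $G_2$. Since $p$ does not divide $|W_\sigma|$, the lattice is determined by the rational representation.
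\end{proof}

A \emph{row} of $\sigma$ is the projection $F\colon L_\sigma\to L_F$ to one of these factors, whose group we call $W_F$. There is one row for each point of $\sigma$, and one row of type $A_2$ for each mark. For $\tau\subset\sigma$ we write $F|_\tau$ for the composite of $F$ with a structure map. By Lemma \ref{orbit} it is well defined up to $W_F$, and statements about it are understood up to $W_F$.

\begin{lemma}\label{restrict}
Let $\tau\subsetneq\sigma$ be faces and let $F$ be a row of $\sigma$ with $F|_\tau\neq0$.
\begin{enumerate}
\item If $F$ has type $A_1$ or $A_2$, then $F|_\tau=kF'$ with $k\in\Z_p$ and $F'$ a row of $\tau$. If $F$ has type $A_1$, so does $F'$.
\item If $F$ has type $G_2$, then either $F|_\tau$ factors through a single row of $\tau$, or $F|_\tau=F_1v_1+F_2v_2$, where $F_1,F_2$ are rows of type $A_1$ and $v_1,v_2$ span perpendicular mirrors.
\end{enumerate}
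\end{lemma}

\begin{proof}
Put $\rho=F|_\tau$. By Lemma \ref{orbit}, for each $w\in W_\tau$ there is $w'\in W_F$ with $\rho w=w'\rho$. So $\ker\rho$ is a sum of factors of $L_\tau$, and the remaining factors inject into $L_F$.

If two factors remain, both have type $A_1$ and $W_F$ contains two distinct commuting reflections. This gives the second case of (2). Suppose one factor remains and $F$ has type $A_2$. If the factor has type $A_1$, its image is spanned by a vector $v$ conjugate to $-v$. Then $c(v)=0$, so $v$ is conjugate to a multiple of $(1,-1,0)$. If the factor has type $A_2$, then $\rho$ normalizes $\Sigma_3$. All automorphisms of $\Sigma_3$ are inner, so $\rho$ is a scalar up to $W_F$. If $F$ has type $A_1$, only a factor of rank one can remain.
\end{proof}

\subsection{Values}

For each point $x$ choose a generator $e_x$ of $L_{\{x\}}$. The \emph{value} of a row $F$ at $x$ is $F(x)=F|_{\{x\}}(e_x)$. For types $A_1$ and $A_2$ we regard it as an element of $\Z_p$ defined up to sign, so that $q(F(x))=F(x)^2$.

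For a mark $y$, the face $\bar y$ has a unique row $F_y$ of type $A_2$. For a row $F$ of type $A_1$ or $A_2$, put $F(y)=k$ if $F|_{\bar y}=kF_y$, and $F(y)=0$ otherwise.

The polynomials $q\circ F$ form a basis of $\Z_p[\sigma]$ in degree $4$. Restricting to $\{x\}$ shows that the coefficient of $x$ in $q\circ F$ is $q(F(x))$ times a unit depending only on $x$. The same holds for $c\circ F$, $y$ and $F(y)^3$ in degree $6$. Hence for every face the square matrices
\begin{equation}\label{matrices}
\bigl(q(F(x))\bigr)_{F,\,x}\qquad\text{and}\qquad\bigl(F(y)^3\bigr)_{F\text{ of type }A_2,\ y}
\end{equation}
are invertible over $\Z_p$. In particular, suppose that $\tau\subset\sigma$ have the same points and that $\sigma$ has no row of type $G_2$. Then the rows of $\sigma$ restrict to unit multiples of distinct rows of $\tau$.

Invertibility is also what is needed to construct a system one face at a time.

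\begin{lemma}\label{extend}
Suppose a reflection system is given on the faces properly contained in $\sigma$. Let $(W_F,L_F)$ be a list of pairs of the three types whose degrees together are those of $\sigma$. For each $F$ and each proper face $\tau$, let $F|_\tau\colon L_\tau\to L_F$ be a linear map that pulls back invariants to invariants, and suppose these maps are compatible with the structure maps up to $W_F$. If the columns of \eqref{matrices} indexed by vertices of proper faces are linearly independent modulo $p$, then the system extends to $\sigma$ with these rows.
\end{lemma}

\begin{proof}
Let $B$ be the invariant ring of the product of the given pairs, and let $\partial\sigma$ be the complex generated by the proper faces. By Lemma \ref{limit} the data define a homomorphism $B\to\Z_p[\partial\sigma]$. The target has generators in degrees $4$ and $6$ only, so the hypothesis says that the map is onto.

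Choose preimages of the vertices of $\partial\sigma$ and complete them to a set of polynomial generators of $B$. By subtracting polynomials in these preimages we can put the additional generators in the kernel. This gives the required isomorphism $\Z_p[\sigma]\to B$.
\end{proof}

When we apply this lemma we specify a row of type $A_1$ or $A_2$ by listing its values, first at the points and then at the marks. On each proper face the list must be a multiple of the list of a row allowed by Lemma \ref{restrict}(1), ignoring signs at points. Compatibility is then automatic, because by \eqref{matrices} a map $kF'$ is determined by its values.

\section{Encoding polynomial equations}\label{sec:equations}

Until Section \ref{sec:arith} we keep the hypotheses of Section \ref{sec:rows}. Put $\Gamma_p=\Z_p^\times/\{\pm1\}$. We write a face as a word in its vertices.

\subsection{Gains}

Let $\Delta$ be a simplicial complex of dimension at most $2$ with totally ordered vertices. We write $a\to b$ for an edge with $a<b$. The vertices of $\Delta$ are our points, and we introduce a mark $y_a$ for each vertex $a$ and a mark $y_e$ for each edge $e$. Let $Q(\Delta)$ consist of the simplices of $\Delta$, the sets $ay_a$, and for each edge $e=(a\to b)$ the sets
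\[
aby_e,\qquad aby_a,\qquad aby_ey_a,\qquad aby_ey_b.
\]
This family is closed under intersection.

\begin{lemma}\label{gains}
Given a reflection system on $Q(\Delta)$, there is a $1$-cocycle $g$ on $\Delta$ with values in $\Gamma_p$ such that for each edge $e=(a\to b)$ the following holds. Up to units, the rows of $ab$ have values
\[
N=(1,g_e),\qquad M=(0,1),
\]
and they are the restrictions of the rows of $aby_e$ of types $A_1$ and $A_2$ respectively. Conversely every $1$-cocycle arises from a reflection system.
\end{lemma}

\begin{proof}
Let $N$ and $M$ be the rows of $aby_e$ of types $A_1$ and $A_2$. Their restrictions are the rows of $ab$, up to units. One row $F$ of $aby_ey_a$ restricts to a unit multiple of $N$. It has $F(y_e)=0$, so $F(y_a)$ is a unit by \eqref{matrices}. Therefore $F(a)$ and $N(a)$ are units. The face $aby_ey_b$ shows in the same way that $N(b)$ is a unit, and this defines $g_e$.

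The row of type $A_1$ of $aby_a$ vanishes on $ay_a$, and hence at $a$. So it restricts to a unit multiple of $M$, and $M(a)=0$. It follows that for any row $F$ of type $A_1$ or $A_2$ of a face containing $ab$,
\begin{equation}\label{transport}
F(a)\neq0\quad\Longrightarrow\quad F(b)=\pm g_eF(a),\ \text{ and }F(y_e)=0\text{ if $y_e$ is in the face}.
\end{equation}
A triangle $a<b<c$ has a row with $F(a)\neq0$, so \eqref{transport} gives $g_{ac}=g_{ab}g_{bc}$ in $\Gamma_p$.

For the converse apply Lemma \ref{extend} to the following rows, where $g=g_e$.
\[
\begin{array}{c|l}
a&A_1\,(1)\\
ay_a&A_2\,(1;1)\\
ab&A_1\,(1,g),\quad A_1\,(0,1)\\
aby_e&A_1\,(1,g;0),\quad A_2\,(0,1;1)\\
aby_a&A_2\,(1,g;1),\quad A_1\,(0,1;0)\\
aby_ey_a&A_2\,(1,g;0,1),\quad A_2\,(0,1;1,0)\\
aby_ey_b&A_2\,(1,g;0,g),\quad A_2\,(0,1;1,1)\\
abc&A_1\,(1,g_{ab},g_{ac}),\quad A_1\,(0,1,g_{bc}),\quad A_1\,(0,0,1)
\end{array}
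\]
All the matrices \eqref{matrices} are triangular up to reordering, with units on the diagonal.
\end{proof}

Borrowing a term from graph theory, we call $g_e$ the \emph{gain} of $e$. The cocycle condition gives multiplicative relations among the gains. We next add faces that impose an inequation or an additive relation.

\subsection{Squares and thetas}

A \emph{square} is a full subcomplex of $\Delta$ with vertices $a_1,a_2,s,t$ and the four edges $a_i\to s$, $a_i\to t$. Put $h_i=g_{a_it}/g_{a_is}$, and let $y',y''$ be the marks of $a_2\to s$ and $a_2\to t$. To a square we attach a new mark $y$ and the faces
\[
sty,\qquad a_1sty,\qquad a_2styy'y''.
\]
A \emph{theta} is a full subcomplex with vertices $s,x_1,x_2,x_3,t$ and the six edges $s\to x_i\to t$. Put $h_i=g_{sx_i}g_{x_it}$, and let $y_i$ be the mark of $s\to x_i$. To a theta we attach a new vertex $z$ of degree $12$ and the face
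\[
sx_1x_2x_3ty_1y_2y_3z.
\]
By fullness a new face meets a member of $Q(\Delta)$ in $\emptyset$, a point, an edge $ab$, or a face $aby_e$. So attaching these faces to disjoint squares and thetas gives a family that is closed under intersection.

\begin{lemma}\label{square}
In a reflection system that includes the faces of a square, $h_1\not\equiv\pm h_2\pmod p$. Conversely if this holds, then the system constructed in Lemma \ref{gains} extends to these faces.
\end{lemma}

\begin{proof}
Let $N_0$ and $M_0$ be the rows of $sty$ of types $A_1$ and $A_2$. The face $a_1sty$ has two rows of type $A_1$, and both restrict to multiples of $N_0$. By \eqref{matrices} one of them is a unit at $a_1$. Then \eqref{transport} shows that $N_0$ has values $(1,h_1)$ at $(s,t)$, up to a unit.

The three rows of $a_2styy'y''$ have type $A_2$, and one of them, $F$, is a unit at $a_2$. By \eqref{transport}, $F(y')=F(y'')=0$, so $F(y)$ is a unit. Thus $F$ restricts to a unit multiple of $M_0$, and by \eqref{transport} again $M_0$ has values $(1,h_2)$ up to a unit. Now \eqref{matrices} for $sty$ says that $h_1^2-h_2^2$ is a unit.

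For the converse put $g=g_{a_2s}$ and use the rows
\[
\begin{array}{c|l}
sty&A_1\,(1,h_1;0),\quad A_2\,(1,h_2;1)\\
a_1sty&A_1\,(1,g_{a_1s},g_{a_1t};0),\quad A_1\,(0,1,h_1;0),\quad A_2\,(0,1,h_2;1)\\
a_2styy'y''&A_2\,(1,g,gh_2;g,0,0),\quad A_2\,(0,1,h_1;0,1,h_1),\\
&A_2\,(0,1,h_2;1,1,h_2).
\end{array}
\]
Up to units the determinants are $1$, $h_1^2-h_2^2$ and $h_1^3-h_2^3$. The last is a unit because cubing is injective on $\F_p$.
\end{proof}

\begin{lemma}\label{theta}
Suppose the elements $h_1,h_2,h_3\in\Gamma_p$ of a theta are distinct. In a reflection system that includes its face, $\pm h_1\pm h_2\pm h_3=0$ for some choice of signs. Conversely if this holds, then the system constructed in Lemma \ref{gains} extends to this face.
\end{lemma}

\begin{proof}
Choose a row $F$ such that $v=F(s)$ has $q(v)$ a unit, and put $w=F(t)$. If $F$ had type $A_1$ or $A_2$, then \eqref{transport} would give $h_1=\pm h_2$. So $F$ has type $G_2$.

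The face $sx_iy_i$ has only one row of type $A_1$. By Lemma \ref{restrict}, $F$ factors through a single row there, which must be $N$ because $M(s)=0$. Hence $F(x_i)$ is conjugate to $g_{sx_i}v$. Lemma \ref{restrict} for the face $x_it$ now shows that $w$ is conjugate to $h_iv+v_i'$, where $v_i'$ is perpendicular to $v$, and $v_i'=0$ unless $v$ lies on a mirror.

If all the $v_i'$ were zero, we would have $h_1^2q(v)=q(w)=h_2^2q(v)$. So $v$ lies on a mirror, and its orbit is $\{\pm v_1,\pm v_2,\pm v_3\}$ with $v_1+v_2+v_3=0$. Each $h_i\langle v,v\rangle$ is one of the numbers $\pm\langle w,v_k\rangle$. The $h_i$ are distinct up to sign, so each $k$ occurs once, and the relation follows.

For the converse, choose the signs of the gains so that $h_1+h_2+h_3=0$. Let $v_1=(2,-1,-1)$, $v_2=(-1,2,-1)$, $v_3=(-1,-1,2)$ and $w=2(h_1,h_2,h_3)$. Then $v_i'=w-h_iv_i$ is perpendicular to $v_i$, and so lies on the perpendicular mirror. Define a row of type $G_2$ to be
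\[
Nv_1\ \text{ on }sx_iy_i,\qquad N\,g_{sx_i}v_i+Mv_i'\ \text{ on }x_it,
\]
where $N$ and $M$ are the rows of the edge in question. These maps are compatible, since their values at $s$, $x_i$ and $t$ are conjugate to $v_1$, $g_{sx_i}v_1$ and $w$.

For each $i$ add a row of type $A_2$ with value $1$ at $x_i$ and $y_i$, value $g_{x_it}$ at $t$, and $0$ elsewhere. Finally add a row of type $A_1$ with value $1$ at $t$ and $0$ elsewhere. The matrices \eqref{matrices} are triangular, with diagonals $(3,1,1,1,1)$ and $(1,1,1)$. Apply Lemma \ref{extend}.
\end{proof}

A \emph{gain system} is a finite list of conditions on unknowns in $\Gamma_p$, each of one of the following forms:
\begin{itemize}
\item $uv=w$;
\item $D(u,v)$, meaning $u\not\equiv\pm v\pmod p$;
\item $T(u,v,w)$, meaning that $D$ holds for each of the three pairs and that $\pm u\pm v\pm w=0$ for some choice of signs.
\end{itemize}

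\begin{proposition}\label{encode}
From a gain system one can construct in polynomial time a family $Q$ such that, for each prime $p\geq5$ with $p\equiv2\pmod3$, there is a $p$-adic reflection system on $Q$ if and only if the gain system has a solution in $\Gamma_p$.
\end{proposition}

\begin{proof}
We may assume that the three conditions $D$ contained in each condition $T$ are also listed separately. Start with a wedge of circles, one for each unknown, and attach a $2$-cell for each multiplicative condition.

For each condition $D(u_1,u_2)$, map a square to the wedge so that the path $s,a_i,t$ goes once around the circle $u_i$, and attach the mapping cylinder. For each condition $T(u_1,u_2,u_3)$ do the same with a theta and its paths $s,x_i,t$. By subdividing away from the squares and thetas, triangulate the result so that their disjoint union is a full subcomplex. Order the vertices compatibly with their edges. This gives a complex $\Delta$ whose size is linear in that of the system.

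The group $H^1(\Delta;\Gamma_p)$ is the set of solutions of the multiplicative conditions. For a cocycle representing a solution we have $h_i/h_j=u_i/u_j$ on each square and each theta, and $D$ and $T$ depend only on these ratios. Let $Q$ be $Q(\Delta)$ with the faces of all these squares and thetas attached. The result follows from Lemmas \ref{gains}, \ref{square} and \ref{theta}.
\end{proof}

\subsection{From gain systems to equations}\label{sec:arith}

It remains to remove the signs and the restriction to units. For the second task we shift by generic elements, a device familiar from proofs of Mn\"ev's theorem \cite{Laf}.

\begin{lemma}\label{arithmetic}
There is a constant $p_0\geq5$ with the following property. From a finite system $\mathcal E$ of polynomial equations over $\Z$ one can construct in polynomial time a gain system which, for every prime $p\geq p_0$, has a solution in $\Gamma_p$ if and only if $\mathcal E$ has a solution in $\Z_p$.
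\end{lemma}

\begin{proof}
Write $[x]$ for the class of a unit $x$ in $\Gamma_p$. With auxiliary unknowns we can use the constant $1$, defined by $uu=u$, and products of unknowns.

If $T(a,b,1)$ holds, there is a unique $x\in\Z_p$ with $a=[x]$ and $b=[1-x]$. We call $(a,b)$ the \emph{code} of $x$. An element has a code exactly when it is not congruent modulo $p$ to $0$, $\pm1$, $2$ or $\frac12$. The relations $y=x$ and $y=1-x$ are equalities between entries of codes.

Next consider the following conditions on the codes of $x,y,z$:
\[
[z]=[x][y],\qquad T\bigl([1-x],\,[x][1-y],\,[1-z]\bigr),\qquad D\bigl([x][1-y],\,1\bigr).
\]
We claim they imply $z=xy$. Otherwise $z=-xy$, and the second condition says that $\pm(1+xy)$ equals $1-xy$ or $1-2x+xy$. Since $2$, $x$ and $y$ are units, this forces $x(1-y)=1$, contradicting the third condition. Conversely if $z=xy$, then $(1-x)+x(1-y)=1-z$. So the codes exist and the conditions hold whenever a certain fixed nonzero polynomial in $x,y$ takes a unit value.

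We express $z=x-y$ by $y=xr$ and $z=x(1-r)$ with a new unknown $r$, and we express $z=x+y$ by $y=z-x$. The substitutions involved are birational. Hence there is a nonzero polynomial $G\in\Z[x,y]$ with the following property. For each of the operations $+,-,\times$, we have conditions on codes which force the correct result, and which can be satisfied whenever $G(x,y)$ is a unit.

Now rewrite $\mathcal E$ as a system of equations of the forms $u+v=w$, $uv=w$ and $u=1$. Represent each unknown $u$ as a difference $x_u-x'_u$ of two coded elements. For each equation introduce new coded elements $\alpha,\beta,\gamma$. Compute $U=(x_u+\alpha)-x'_u=u+\alpha$, and similarly $V=v+\beta$ and $W=w+\gamma$. The three kinds of equation are equivalent respectively to
\begin{align*}
(U+V)+\gamma&=(W+\alpha)+\beta,\\
(UV+\gamma)+\alpha\beta&=(W+\alpha V)+\beta U,\\
U-\beta&=1-(\beta-\alpha),
\end{align*}
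and we impose these using the operations above. A solution of the resulting gain system gives a solution of $\mathcal E$.

Conversely suppose $\mathcal E$ has a solution. We may assume $G\not\equiv0\pmod p$. Only a bounded number of residues $x$ fail to have a code or make $G(x,\cdot)$ or $G(\cdot,x)$ vanish identically modulo $p$. For large $p$ we can choose $x_u$ and $x_u'$ to avoid them. Then the values of $G$ arising in the computation of $U$, $V$ and $W$ are nonzero modulo $p$ as polynomials in $\alpha,\beta,\gamma$.

The same holds for each binary operation in the display, because its two inputs are algebraically independent over $\F_p$ as polynomials in $\alpha,\beta,\gamma$. So for each equation we need only choose $\alpha,\beta,\gamma$ off the zero set of a nonzero polynomial over $\F_p$ whose degree is bounded by an absolute constant. This is possible once $p$ exceeds that constant.
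\end{proof}

\begin{theorem}\label{universal}
From any finite system $\mathcal E$ of polynomial equations over $\Z$ one can construct, in polynomial time, a pair $(K,\phi)$ with degrees in $\{4,6,12\}$ such that for every prime $p\geq p_0$ the ring $\Z_p[K]$ is realizable over $\Z_p$ if and only if $p\equiv1\pmod3$ or $\mathcal E$ has a solution in $\Z_p$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{arithmetic} and Proposition \ref{encode}, and take $K=K(Q)$. By Theorems \ref{necessary} and \ref{sufficient}, realizability is equivalent to the existence of a reflection system. For $p\equiv1\pmod3$ one exists by Example \ref{cyclic}. For $p\equiv2\pmod3$ one exists exactly when $\mathcal E$ has a solution.
\end{proof}

\begin{corollary}\label{primes}
Up to finite sets, the sets of primes at which a Stanley-Reisner ring with degrees in $\{4,6,12\}$ is realizable are exactly the sets
\[
\{p\mid p\equiv1\ (\mathrm{mod}\ 3)\}\cup\{p\mid\mathcal E\text{ has a solution in }\Z_p\}.
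\]
Some of these differ from every union of congruence classes by an infinite set.
\end{corollary}

\begin{proof}
The first statement follows from Corollary \ref{decide}, Example \ref{cyclic} and Theorem \ref{universal}. For the second take the equation $x^3-x-1=0$. Its splitting field has group $\Sigma_3$ and maximal abelian subfield $\Q(\sqrt{-23})$. By the Chebotarev theorem, every congruence class of primes with $p\equiv2\pmod3$ and $\left(\frac{-23}{p}\right)=1$ contains infinitely many primes at which the cubic splits and infinitely many at which it has no root.
\end{proof}

\begin{corollary}\label{hard}
Let $N$ be the product of the primes below $p_0$. Deciding realizability over $\Z[1/N]$ for Stanley-Reisner rings with degrees in $\{4,6,12\}$ is $\Pi_2^{\mathrm P}$-hard.
\end{corollary}

\begin{proof}
By Theorems \ref{global} and \ref{universal}, the ring attached to $\mathcal E$ is realizable over $\Z[1/N]$ if and only if $\mathcal E$ has a solution in $\Z_p$ for all $p\geq p_0$ with $p\equiv2\pmod3$.

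Deciding sentences $\forall b_1,\dots,b_n\,\exists c_1,\dots,c_m\,\Phi$, with $\Phi$ a Boolean formula in $3$-conjunctive normal form, is $\Pi_2^{\mathrm P}$-complete \cite{Wr}. Let $q_1,\dots,q_n$ be the first $n$ primes congruent to $1$ modulo $3$. Let $\mathcal E$ consist of
\[
b_i^2=b_i,\qquad c_j^2=c_j,\qquad x_i^2=q_i(1-4b_i),
\]
and one equation expressing each clause of $\Phi$. For odd $p\equiv2\pmod3$ the number $-3$ is not a square in $\Z_p$, so exactly one of $q_i$ and $-3q_i$ is. Thus $p$ determines the $b_i$. By quadratic reciprocity and Dirichlet's theorem, every assignment comes from infinitely many such primes. So the ring is realizable exactly when the sentence is true.
\end{proof}

\section{Rings that fail at a single prime}\label{sec:one}

When all gains are $1$ the rows of Lemma \ref{gains} come from homomorphisms of Lie groups. This lets us treat the primes $2$ and $3$ as well.

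\begin{theorem}\label{oneprime}
For each odd prime $\ell\equiv2\pmod3$ there is a Stanley-Reisner ring with generators in degrees $4$ and $6$ that is realizable over $\Z[1/\ell]$ but not over $\Z_\ell$ or $\Z$.
\end{theorem}

\begin{proof}
Let $n=\ell+1$. Take the graph with edges $a_j\to s_i$ for $1\leq i,j\leq n$ and $i\neq j$, and let $\Delta$ be its cone, with the cone point $t$ ordered last. Form $Q$ by adding to $Q(\Delta)$ the faces
\[
\pi=s_1\cdots s_n,\qquad a_j\pi,\qquad a_js_j,\qquad a_js_jy_{a_j},\qquad a_js_jy_{s_j}\qquad(1\leq j\leq n).
\]
This family is closed under intersection. Let $r_j\in\Z^n$ have entry $0$ in position $j$ and $1$ elsewhere. The matrix with rows $r_1,\dots,r_n$ has determinant $\pm\ell$.

Suppose there is an $\ell$-adic reflection system on $Q$. Since $\Delta$ is a cone, we can rescale the generators $e_x$ so that all gains are $1$. The row of type $A_1$ of $a_js_jy_{a_j}$ vanishes at $a_j$, and that of $a_js_jy_{s_j}$ vanishes at $s_j$. So the rows of $a_js_j$ are $(1,0)$ and $(0,1)$, up to units.

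Choose a row $F$ of $a_j\pi$ that is a unit at $a_j$. Then $F(s_j)=0$, and $F(s_i)=\pm F(a_j)$ for $i\neq j$ by \eqref{transport}. Hence $\pi$ has a row whose values are a unit multiple of $r_j$, up to signs. These are all $n$ rows of $\pi$, so the first matrix in \eqref{matrices} is singular modulo $\ell$, which is a contradiction. By Theorem \ref{necessary} and Lemma \ref{coefficients} the ring of $K(Q)$ is realizable over neither $\Z_\ell$ nor $\Z$.

To construct a space, assign rows with values in $\{0,1\}$ as follows. On $Q(\Delta)$ use the table in Lemma \ref{gains} with all gains $1$. On $a_js_j$ and its two marked versions use $(1,0)$ and $(0,1)$, where a row that is nonzero at a marked point has type $A_2$ and value $1$ at the mark. On $\pi$ use $r_1,\dots,r_n$. On $a_j\pi$ use $(0,r_1),\dots,(0,r_n)$ and $(1,r_j)$. On every smaller face, each row is either zero or has the same values as exactly one row of that face.

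Let $G_\sigma$ have a factor $SU(2)$ or $SU(3)$ for each row of $\sigma$ of type $A_1$ or $A_2$. For $\tau\subset\sigma$ define the $F$-component of $G_\tau\to G_\sigma$ to be trivial if $F$ vanishes on $\tau$. Otherwise it is the projection to the row with the same values, followed if necessary by $SU(2)\subset SU(3)$. This is a strictly commutative diagram.

The determinants of the matrices \eqref{matrices} are $\pm1$ or $\pm\ell$. So the proof of Lemma \ref{extend}, with the Chern classes $c_2,c_3$ in place of $q,c$, shows that $\sigma\mapsto BG_\sigma$ is a $\Z[1/\ell]$-model. Apply Lemma \ref{limit}.
\end{proof}

\section{Some Problems}\label{sec:problems}

The hypothesis on $p$ in Theorem \ref{sufficient} cannot be dropped. The ring $\Z_2[x_4,x_{12}]$ is a ring of invariants of the Weyl group of $G_2$, but it is not realizable \cite{AG}. At primes dividing the degrees one expects $p$-compact groups to replace reflection groups.

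\begin{question}
If $\Z_p[K]$ is realizable and $p$ divides some $d(v)$, is there always a $\Z_p$-model?
\end{question}

By Proposition \ref{glue}, a positive answer would show that $\Z[K]$ is realizable exactly when $\Z_p[K]$ is realizable for every $p$.

\begin{question}
Is realizability of Stanley-Reisner rings over $\Z$ decidable?
\end{question}

Theorem \ref{oneprime} shows that realizability at $2$ does not imply realizability at all odd primes, but our examples of this fail at only one prime.

\begin{question}
Can a Stanley-Reisner ring be realizable over $\Z_2$ and fail to be realizable at infinitely many primes?
\end{question}

\end{document}
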